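\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,booktabs,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\NP}{\mathbb{NP}}
\newcommand{\SR}{\textsc{SR}}

\begin{document}
\title{On the optimal accuracy of efficient super-resolution in discrete tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Super-resolution by a factor $k$ asks for a binary image with prescribed row sums, column sums and gray values, a gray value being the sum over a $k\times k$ block. Alpers and Gritzmann gave a polynomial-time algorithm for $k=2$ and conjectured $\NP$-hardness for larger $k$. We determine, for every $k\ge3$, how accurately consistent data can be matched in polynomial time. One can reproduce all gray values exactly and every row and column sum up to $\pm1$, however large $k$ is. Alternatively, one can reproduce the row and column sums and the all-white and all-black blocks exactly, and the other gray values up to $\pm(k-1)$. Both bounds are optimal: with exact row and column sums, it is $\NP$-hard to reach $\pm(k-2)$. If the all-white and all-black blocks may be altered as well, it remains $\NP$-hard to reach $\pm k^c$, for an absolute constant $c>0$ and all large $k$.
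\end{abstract}

\section{Introduction}
A low-resolution image of a binary object, such as a crystal or a two-phase sample, is gray wherever a pixel covers both phases. Alpers and Gritzmann~\cite{ag} proposed to resolve such pixels by means of a second imaging modality. In their model a low-resolution pixel is a $k\times k$ block of an unknown binary image, and its gray value is the number of black pixels in the block. Two X-rays at full resolution supply the row and column sums.

Two X-rays alone can be inverted efficiently~\cite{gale,ryser}, whereas three lead to an $\NP$-hard problem~\cite{ggp}. For the combined data, \cite{ag} contains a polynomial-time algorithm for $k=2$ and an $\NP$-hardness proof for every $k\geq2$ when some gray values are uncertain. It ends with the conjecture that for larger $k$ the task is $\NP$-hard even with exact data. See \cite{agwindow,agsurvey} for related complexity jumps.

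The question behind this work is to what extent the two modalities can be fused efficiently. Hardness of the exact problem leaves that question open, because it does not say how close to the data an efficient algorithm can get. We answer it for every magnification. Suppose that the data are consistent, and allow an error of $\alpha$ in each row and column sum and an error of $\delta$ in each block that is neither all white nor all black. Table~\ref{tab} gives the complexity for all $\alpha$ and $\delta$.

\begin{table}[htb]
\centering
\begin{tabular}{lcc}\toprule
 & $\delta\le k-2$ & $\delta\ge k-1$\\\midrule
$\alpha=0$ & $\NP$-hard & polynomial\\
$\alpha\ge1$ & polynomial & polynomial\\\bottomrule
\end{tabular}\medskip
\caption{Super-resolution by a factor $k\ge3$ with X-ray tolerance $\alpha$ and gray value tolerance $\delta$.}\label{tab}
\end{table}

The two modalities thus behave very differently. A tolerance of one pixel per X-ray line makes super-resolution tractable at every magnification. If the X-rays have to be met exactly, then $k-1$ gray levels must be given up, and no fewer will do. The conjecture of~\cite{ag} is the entry $\alpha=\delta=0$. Our algorithm for $\alpha=1$ also gives a new proof of the double-resolution theorem of~\cite{ag}.

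Rounding fractional solutions with a small additive error goes back to Beck and Fiala~\cite{bf}; for its use in discrete tomography see~\cite{gdv}. The closest earlier algorithmic result we know of is the theorem of Kir\'aly, Lau and Singh~\cite{kls} on degree-bounded matroid bases. It applies to our problem and gives $\alpha=3$, $\delta=0$. We use their method of iterated relaxation. To reach the optimal value $\alpha=1$, however, we do not control the lines individually. We control partial sums over neighboring lines and afterwards rearrange pixels inside the blocks.

Our lower bounds start from the label cover problem~\cite{almss,raz,feige}. As in \cite{ag,ggp} we build a circuit board, and we fix most of its pixels by the linear functionals known from the theory of additive sets~\cite{flrs}. The last theorem also uses the Hadamard amplification of Charikar, Newman and Nikolov~\cite{cnn}.

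\section{Notation and Main Results}
Let $[n]:=\{1,\dots,n\}$, let $k\ge2$, and let $m,n$ be multiples of $k$. The elements of $[m]\times[n]$ are called \emph{pixels}, and its rows and columns are called \emph{lines}. The rows are divided into \emph{horizontal strips} of $k$ consecutive rows, and the columns likewise into \emph{vertical strips}. A \emph{block} is the intersection of a horizontal and a vertical strip.

An \emph{image} $x$ assigns to each pixel $P$ a value $x_P\in\{0,1\}$, where $1$ means black. For a set $A$ of pixels we write $x(A):=\sum_{P\in A}x_P$.

The data consist of an integer $\sigma(L)\ge0$ for each line $L$ and a gray value $v(B)\in\{0,\dots,k^2\}$ for each block $B$. The \emph{errors} of $x$ are the numbers $|x(L)-\sigma(L)|$ and $|x(B)-v(B)|$. An image without errors is an \emph{exact solution}. A vector $x\in[0,1]^{[m]\times[n]}$ without errors is a \emph{fractional solution}. A block is \emph{saturated} if $v(B)\in\{0,k^2\}$. For integers $\alpha,\delta\ge0$ we consider the following task.

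\medskip
\noindent$\SR(k,\alpha,\delta)$

\noindent\begin{tabular}{@{\quad}lp{0.8\textwidth}}
Instance: & $m$, $n$, the line sums $\sigma(L)$ and the gray values $v(B)$.\\
Task: & Find an image with error at most $\alpha$ on every line, error at most $\delta$ in every block, and no error in the saturated blocks; or report correctly that there is no exact solution.
\end{tabular}
\medskip

The condition on saturated blocks says that no material is placed where the low-resolution image shows none, and vice versa. The task $\SR(k,0,0)$ is the problem \textsc{nSR}$(k,0)$ of~\cite{ag}. Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $k\ge3$. If $\alpha\ge1$ or $\delta\ge k-1$, then $\SR(k,\alpha,\delta)$ can be solved in polynomial time. Otherwise it is $\NP$-hard.
\end{theorem}

It combines the next three theorems. In the first two, $k$ may be part of the input. Note that the existence of a fractional solution can be decided by linear programming.

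\begin{theorem}\label{thm:one}
If there is a fractional solution, then one can find in polynomial time an image that has exactly the prescribed gray values and error at most $1$ on every line.
\end{theorem}

The second algorithm is a direct application of total unimodularity. We state it for intervals of gray values, so that it covers the noisy data of~\cite{ag}.

\begin{theorem}\label{thm:round}
Let integers $0\le v^-(B)\le v^+(B)\le k^2$ be given. Suppose that some $x^*\in[0,1]^{[m]\times[n]}$ has the prescribed line sums and satisfies $v^-(B)\le x^*(B)\le v^+(B)$ for all $B$. Then one can find in polynomial time an image $x$ with the prescribed line sums and
\[
v^-(B)-(k-1)\le x(B)\le v^+(B)+(k-1)\qquad\text{for all }B.
\]
The distances of the numbers $x(B)$ from the intervals $[v^-(B),v^+(B)]$ add up to at most $2(m+n)$, and they vanish where $v^+(B)=0$ or $v^-(B)=k^2$.
\end{theorem}

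Both the size and the number of these errors are unavoidable, even for exact data. For an image $x$, let $\beta(x)$ be the sum of its line errors plus the number of its black pixels in blocks with $v(B)=0$.

\begin{theorem}\label{thm:hard}
For every $k\ge3$ there is a $\gamma_k>0$ such that it is $\NP$-hard to distinguish between the following two kinds of instances with $m=n$.
\begin{enumerate}[(i)]
\item There is an exact solution.
\item Every image $x$ with $\beta(x)\le\gamma_kn$ satisfies $x(B)\ge v(B)+k-1$ for more than $\gamma_kn$ blocks $B$.
\end{enumerate}
\end{theorem}

In case (ii) the errors of every image add up to more than $\gamma_kn$. Together with Thm.~\ref{thm:round} this determines the order of the best total error.

\begin{corollary}
Let $k\ge3$. For $n\times n$ instances that have an exact solution, an image whose errors add up to at most $4n$ can be found in polynomial time. Finding one whose errors add up to at most $\gamma_kn$ is $\NP$-hard.
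\end{corollary}

One might hope that a bounded gray value error can be reached if the saturated blocks are treated like all others. This is not the case.

\begin{theorem}\label{thm:soft}
There is a $c>0$ such that, for every sufficiently large $k$, it is $\NP$-hard to distinguish instances with an exact solution from instances in which every image with the prescribed line sums has an error greater than $k^c$ in some block.
\end{theorem}

Section~\ref{sec:gray} proves Thm.~\ref{thm:one}. Section~\ref{sec:xray} treats exact X-rays and contains the remaining proofs. Section~\ref{sec:final} lists an extension and two open problems.

\section{Exact Gray Values}\label{sec:gray}
Throughout this section we assume that a fractional solution exists. We number the lines of each strip $L_1,\dots,L_k$ so that $\sigma(L_1)\ge\dots\ge\sigma(L_k)$, and we set
\[
e_i:=x(L_i)-\sigma(L_i),\qquad E_t:=e_1+\dots+e_t,\qquad \mu(t):=\min\{t,k-t\}.
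\]
If $x$ has the prescribed gray values, then $E_k=0$. We first show that one-sided bounds on the sums $E_t$ suffice. The argument is a variant of the balancing step in the theorem of Gale and Ryser.

\begin{lemma}\label{lem:balance}
Let $x$ be an image with the prescribed gray values such that, in every strip,
\begin{equation}\label{eq:prefix}
E_t\ge-\mu(t)\qquad(t\in[k]).
\end{equation}
Then $x$ can be turned in polynomial time into an image with the same gray values and error at most $1$ on every line.
\end{lemma}

\begin{proof}
If $x(L_i)>x(L_j)$ for two lines of a strip, then some line crossing the strip is black on $L_i$ and white on $L_j$. Exchanging these two pixels transfers one unit from $L_i$ to $L_j$. It changes no block sum and no other line sum. Hence we can treat the strips one after the other.

Suppose that $e_j\le-2$. As $E_j\ge-j$, there is an $i<j$ with $e_i\ge0$. Take the largest such $i$. Then $x(L_i)\ge\sigma(L_i)\ge\sigma(L_j)>x(L_j)$, and we transfer a unit from $L_i$ to $L_j$. This lowers $E_t$ by one for $i\le t<j$. Before the transfer these sums satisfied
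\[
E_t=E_j-(e_{t+1}+\dots+e_j)\ge-\mu(j)+(j-t)+1\ge-\mu(t)+1,
\]
so \eqref{eq:prefix} is preserved. Moreover, $\sum_l\max\{0,|e_l|-1\}$ decreases.

Reversing the order of the lines and exchanging the colors replaces $E_t$ by $E_{k-t}$. This reduces the case $e_j\ge2$ to the previous one. After polynomially many transfers, $|e_l|\le1$ for all $l$.
\end{proof}

To obtain \eqref{eq:prefix} we split each strip $S$ into two \emph{halves}. With $h:=\lfloor k/2\rfloor$, the \emph{heavy half} is the sequence $(L_1,\dots,L_h)$ and the \emph{light half} is the sequence $(L_k,L_{k-1},\dots,L_{h+1})$. Define
\[
d_L(x):=\begin{cases}x(L)-\sigma(L)&\text{if $L$ lies in a heavy half,}\\ \sigma(L)-x(L)&\text{if $L$ lies in a light half.}\end{cases}
\]
For a half $(M_1,\dots,M_g)$ put $D_t(x):=d_{M_1}(x)+\dots+d_{M_t}(x)$. If $x$ has the prescribed gray values, then both halves of $S$ have the same total $D_g(x)$, which we denote by $d_S(x)$. Condition \eqref{eq:prefix} follows from
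\begin{equation}\label{eq:goal}
D_t(x)\ge-t\qquad\text{for every half and all }t\in[g].
\end{equation}

The algorithm maintains a set of \emph{frozen} pixels with fixed values in $\{0,1\}$, a set of \emph{active} lines, and an integer $\varphi_S$ for each strip. Initially no pixel is frozen, all lines are active, and $\varphi_S=0$. It repeats the following round.

\medskip
\noindent\textbf{Algorithm 1.}
\begin{enumerate}[1.]
\item Let $Q$ be the polytope of all $x\in[0,1]^{[m]\times[n]}$ that have the prescribed gray values, take the fixed values on the frozen pixels, and satisfy $d_L(x)=0$ for all active lines and $d_S(x)\ge\varphi_S$ for all strips. Compute a vertex $x$ of $Q$ that maximizes $\sum_Sd_S(x)$.
\item Freeze all pixels on which $x$ is integral, and set $\varphi_S:=\lfloor d_S(x)\rfloor$ for all $S$. If all pixels are frozen, return $x$.
\item \emph{Release} one active line, i.e., make it inactive, by one of these rules.
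\begin{enumerate}[(a)]
\item Release an active line that has at most two fractional pixels.
\item If a half $H$ has $p\ge1$ active lines and its exposure, defined below, is at most $p$, release the last active line of $H$.
\end{enumerate}
\end{enumerate}
\medskip

Let $H$ be a half of $S$, and consider the point $x$ in Step~3. For the pixels of $H$ put $y_P:=x_P$ if $H$ is heavy and $y_P:=1-x_P$ if $H$ is light. Then, for each line $L$ of $H$, the function $d_L$ equals $y(L)$ plus an integer constant. Let $f$ be the number of fractional pixels on the released lines of $H$, let $Y$ be the sum of their values $y_P$, and let $\theta:=d_S(x)-\varphi_S\in[0,1)$. The \emph{exposure} of $H$ is
\[
w:=\theta+f-Y.
\]
Since $d_L(x)=0$ on the active lines, $Y-\theta$ is an integer. It is nonnegative, and it is positive if $\theta=0$ and $f\ge1$. Hence $w$ is an integer, and
\begin{equation}\label{eq:exposure}
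w>p\ge1\quad\text{implies}\quad f\ge p+1,\quad\text{and even}\quad f\ge p+2\ \text{ if }\theta=0.
\end{equation}

The point $x$ stays feasible for the next round, so $Q$ is never empty. The numbers $\varphi_S$ never decrease.

\begin{lemma}\label{lem:progress}
In Step~3 one of the two rules applies.
\end{lemma}

\begin{proof}
Let $F\ne\emptyset$ be the set of fractional pixels of $x$, and suppose that neither rule applies. We list the following linear functionals on $\mathbb{R}^F$:
\begin{itemize}
\item the sum over each block that meets $F$;
\item the sum over each active line;
\item the linear part of $d_S$, for each strip $S$ such that $d_S(x)$ is an integer and both halves of $S$ meet $F$.
\end{itemize}
If a half of $S$ misses $F$, then $d_S$ is unaffected by changes on $F$ that preserve the block sums. If $d_S(x)$ is not an integer, then $d_S(x)>\varphi_S$. So for any $z\in\mathbb{R}^F$ annihilated by the whole list, $x\pm\varepsilon z\in Q$ for small $\varepsilon>0$. As $x$ is a vertex, the list has rank $|F|$.

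A block that meets $F$ has an integer sum and thus contains at least two pixels of $F$. So there are at most $|F|/2$ functionals of the first kind. Now let $S$ be a strip that meets $F$. Let $p$ and $p'$ be the numbers of active lines in its halves, and let $q_S$ be the number of functionals of the second and third kind that belong to $S$. Since rule~(a) does not apply, every active line has at least three pixels in $F$.

Suppose that $d_S(x)$ is an integer. Then a half that meets $F$ and has $p$ active lines contains at least $4p+2$ pixels of $F$. For $p\ge1$ this follows from \eqref{eq:exposure}, and for $p=0$ it holds because the half has an integer sum. If both halves meet $F$, we get $q_S=p+p'+1\le|F\cap S|/4$. If only one does, we get $q_S<|F\cap S|/4$.

Suppose that $d_S(x)$ is not an integer. Then a half with $p$ active lines contains at least $4p+1$ pixels of $F$. For $p\ge1$ this is again \eqref{eq:exposure}, and for $p=0$ it holds because the sum over the half is not an integer. Hence $q_S=p+p'<|F\cap S|/4$.

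Every pixel lies in two strips, so the list has at most $|F|/2+2\cdot|F|/4=|F|$ members. Its rank is $|F|$, so equality holds throughout. Thus the list is a basis of the dual space, and it contains $d_S$ for every strip $S$ that meets $F$. Choose $z\in\mathbb{R}^F$ on which one such $d_S$ takes the value $1$ and all other members vanish. For small $\varepsilon>0$ the point $x+\varepsilon z$ lies in $Q$ and has a larger objective value than $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:guarantee}
The image $\bar x$ returned by Algorithm~1 satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
When a line $L$ is released by rule~(a), it has either no fractional pixel or two with sum $1$. Hence $d_L\ge-1$ in all later rounds.

Fix a half $(M_1,\dots,M_g)$ of a strip $S$ and an index $t$. If none of $M_1,\dots,M_t$ is ever released by rule~(b), then $D_t(\bar x)\ge-t$ is immediate.

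Otherwise consider the first round in which rule~(b) releases one of these lines. Let $x$, $p$, $w$, $\theta$, $f$, $Y$ and $\varphi_S$ refer to Step~3 of that round. The released line is the last active one. So all $p$ active lines are among $M_1,\dots,M_t$, and the other $t-p$ of these lines were released by rule~(a). This gives $D_t(x)\ge-(t-p)$.

The lines $M_{t+1},\dots,M_g$ are already released. Their total deviation can only grow through their fractional pixels, and thus by at most $f-Y$. Since $d_S(\bar x)\ge\varphi_S=d_S(x)-\theta$, we obtain
\[
D_t(\bar x)=d_S(\bar x)-\sum_{i>t}d_{M_i}(\bar x)\ge d_S(x)-\theta-\sum_{i>t}d_{M_i}(x)-(f-Y)=D_t(x)-w.
\]
As $w\le p$, this is at least $-t$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:one}]
By Lem.~\ref{lem:progress}, every round except the last releases a line. So Algorithm~1 solves at most $m+n+1$ linear programs of polynomial size. Its output has the prescribed gray values and satisfies \eqref{eq:prefix} by Lem.~\ref{lem:guarantee}. Now apply Lem.~\ref{lem:balance}.
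\end{proof}

The output of Algorithm~1 also satisfies $d_S(\bar x)\ge0$. For $k=2$ this means $e_1=-e_2\ge0$ in every strip, and $e_1$ transfers from $L_1$ to $L_2$ remove the error completely. This recovers \cite[Thm.~1]{ag}.

\section{Exact X-Rays}\label{sec:xray}
We begin with the algorithm.

\begin{proof}[Proof of Thm.~\ref{thm:round}]
By linear programming we may take $x^*$ to be a vertex of the polytope described in the theorem. Let $F$ be its set of fractional pixels. A block that meets $F$ and whose constraint is tight contains at least two pixels of $F$. Hence $|F|\le m+n+|F|/2$, i.e., $|F|\le2(m+n)$.

Call the intersection of a row with a block a \emph{segment}. Consider all $x\in[0,1]^{[m]\times[n]}$ that agree with $x^*$ outside $F$, have the prescribed line sums, and satisfy $\lfloor x^*(A)\rfloor\le x(A)\le\lceil x^*(A)\rceil$ for each segment $A$. The rows and segments form one laminar family and the columns form another. So this system is totally unimodular~\cite[Thm.~41.11]{schrijver}. It is satisfied by $x^*$, and we can compute an integral solution $x$.

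A block consists of $k$ segments, so $|x(B)-x^*(B)|<k$. As $x(B)$ and $v^\pm(B)$ are integers, the stated bounds follow. The last assertions hold because $x$ and $x^*$ differ only on $F$.
\end{proof}

\emph{Key ideas of the proof of Thm.~\ref{thm:hard}.}
The rounding above makes an error of $k-1$ if the fractional parts of the $k$ segments of a block add up to $1$ and all of them are rounded up. We show that this cannot be avoided. We first construct equations of the form ``exactly one of $k$ statements is true'' for which it is hard even to prevent all $k$ statements from being true.

We then represent each equation by one block, with one statement in each row and each column. The statements are tied to their variables by the line sums, which an approximate solution has to respect. Since the data must be exact, all other block sums have to be independent of the unknown assignment. This is the delicate point, because the strips through the block of an equation have no line to spare.

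A \emph{system of order $\kappa$} has finitely many variables, each with a finite set of values. A \emph{literal} is an expression $[u=a]$ or $[u\ne a]$, which takes the value $1$ if true and $0$ if false. Each \emph{equation} has the form $z_1+\dots+z_\kappa=T$, where $1\le T\le\kappa-1$ and the $z_i$ are literals of $\kappa$ different variables.

We use the following form of the hardness of label cover \cite{almss,raz,feige}. For every $\eta>0$ there are constants $q$ and $\Delta$ with the following property. An instance consists of a simple bipartite graph with parts $U$ and $V$, with all degrees in $[\Delta]$ and all vertices of $V$ of equal degree, together with a map $\pi_{uv}:[q]\to[q]$ for each edge. A labeling $a:U\cup V\to[q]$ satisfies the edge $uv$ if $\pi_{uv}(a(u))=a(v)$. It is $\NP$-hard to distinguish instances in which some labeling satisfies all edges from those in which none satisfies more than a fraction $\eta$.

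\begin{lemma}\label{lem:gap}
For every $k\ge3$ there are constants $b$ and $\gamma>0$ with the following property. Consider systems of order $k$ with $N$ variables in which all right-hand sides are $1$, and each variable has at most $b$ values and occurs in at most $b$ equations. It is $\NP$-hard to distinguish solvable systems from those in which every assignment makes all $k$ literals true in at least $\gamma N$ equations.
\end{lemma}

\begin{proof}
Let $K:=2k-2$ and $\eta:=1/(2K)$. Each $u\in U$ becomes a variable with values in $[q]$. A \emph{test} consists of a vertex $v\in V$, different neighbors $u_1,\dots,u_K$ of $v$, and labels $a_1,\dots,a_K$ whose images $\pi_{u_iv}(a_i)$ are pairwise different. For each test we add a variable $y$ with values $1,2,3$ and the two equations
\[
\sum_{i=1}^{k-1}[u_i=a_i]+[y\ne1]=1,\qquad\sum_{i=k}^{K}[u_i=a_i]+[y\ne2]=1.
\]
The numbers of values and occurrences are bounded, and $N=O(|V|)$.

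If a labeling satisfies all edges, then in each test at most one literal $[u_i=a_i]$ is true. Set $y:=1$ if it lies in the first sum, $y:=2$ if it lies in the second, and $y:=3$ if there is none. This solves the system.

Suppose that no labeling satisfies more than a fraction $\eta$ of the edges, and take any assignment $a$. If the neighbors of $v$ produce fewer than $K$ different images $\pi_{uv}(a(u))$, then the most frequent image satisfies more than a fraction $1/K$ of the edges at $v$. So this happens for at most $K\eta|V|=|V|/2$ vertices $v$. Each other $v$ has a test in which all $K$ literals $[u_i=a_i]$ are true. At least one of $[y\ne1]$ and $[y\ne2]$ is true as well, so one of the two equations has $k$ true literals.
\end{proof}

A \emph{board} for a system of order $\kappa$ consists of rows and columns, grouped into strips of at most $\kappa$ lines. Each line has an integer \emph{quota} and an \emph{owner}, which is a variable or the extra symbol $*$. Some pixels whose row and column have the same owner are designated as \emph{sites}. A block is \emph{used} if it contains a site. Values on the sites \emph{meet the quota} of a line if their sum along that line equals its quota.

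\begin{lemma}\label{lem:board}
For a system of order $\kappa\ge3$ one can construct in polynomial time a board with the following properties.
\begin{enumerate}[(i)]
\item Each equation $e$ has its own horizontal strip $I_e$ and vertical strip $J_e$. They contain no line of $*$, and the block $B_e:=I_e\cap J_e$ has exactly $\kappa$ sites, one for each literal of $e$.
\item If a row and a column meet in a used block and have the same owner, they meet in a site. If they are owned by two different variables, these variables occur in a common equation.
\item For each variable $u$ there are $0/1$ values on its sites that meet the quotas of its lines. Any such values determine a value of $u$ for which the sites of $u$ in the blocks $B_e$ equal the corresponding literals.
\item Let $s(B_e)$ be the right-hand side of $e$, let $s(B):=1$ for all other used blocks, and let $s(B):=0$ for unused blocks. If the system is solvable, then there are $0/1$ values on all sites that meet all quotas and add up to $s(B)$ in every block $B$.
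\item A variable with at most $b$ values and $o$ occurrences owns $O(b+\kappa o)$ lines. Every strip contains a line owned by a variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Quotas are $1$ unless stated otherwise. Along with the sites we give the values they are intended to take for a solution of the system.

\emph{Equations.} Let $e$ be the equation $z_1+\dots+z_\kappa=T$, where $z_i$ is a literal of $u_i$. The strip $I_e$ consists of rows $R_1,\dots,R_\kappa$ and the strip $J_e$ of columns $C_1,\dots,C_\kappa$. Both $R_i$ and $C_i$ are owned by $u_i$, and $R_i\cap C_i$ is a site with intended value $z_i$.

For each $i<\kappa$ add a vertical \emph{pair strip} with a column $A_i$ owned by $u_i$ and a column $A_i'$ owned by $u_\kappa$. For each $i\le\kappa$ add a row $P_i$ owned by $u_i$, the \emph{row port} of $z_i$. For $i<\kappa$ place the following sites.
\[
\begin{array}{l|cccc}
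\text{site}&R_i\cap A_i&P_i\cap A_i&R_\kappa\cap A_i'&P_\kappa\cap A_i'\\\hline
\text{intended value}&1-z_i&z_i&z_i&1-z_i
\end{array}
\]
Each port $P_i$ will receive exactly one further site, its \emph{outer site}, with intended value $1-z_i$. The row $R_\kappa$ has quota $T$ and the port $P_\kappa$ has quota $\kappa-T$. If $e$ holds, the intended values meet all these quotas. They add up to $1$ in each block formed by $I_e$ and a pair strip.

For any values that meet the quotas of the lines of $u_i$, the outer site of $P_i$ is complementary to the site $R_i\cap C_i$. For $i<\kappa$ this is clear. For $i=\kappa$, let $\zeta$ be the value at $R_\kappa\cap C_\kappa$. The other sites of $R_\kappa$ add up to $T-\zeta$. So the non-outer sites of $P_\kappa$ add up to $\kappa-1-T+\zeta$, and the outer site has the value $1-\zeta$. Both values of $\zeta$ are possible since $1\le T\le\kappa-1$.

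We repeat this construction for $J_e$ with the roles of rows and columns exchanged. This gives each $z_i$ a \emph{column port} with the same property.

\emph{Variables.} Each variable $u$ owns a \emph{source} row and a \emph{sink} column. For each value $a$ we lay a wire from the source to the sink through all occurrences of $[u=a]$ and $[u\ne a]$, in any order. The wire enters an occurrence of $[u=a]$ at its row port and leaves it at its column port. For $[u\ne a]$ it does the opposite. To get from the source or an exit port to the next entry port or the sink, it passes through one or two new lines of $u$, chosen so that rows and columns alternate. Consecutive lines meet in a site.

Let $y_a$ be the value of the first site of the wire. The quotas force the value $y_a$ on each site where the wire passes from a row to a column, and $1-y_a$ on each site where it passes from a column to a row. In the blocks $B_e$ they force $y_a$ for the literals $[u=a]$ and $1-y_a$ for the literals $[u\ne a]$. The source and the sink both require $\sum_ay_a=1$. This proves (iii).

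\emph{Compensation.} Every port, source, sink and connecting line is put into a strip of its own. We call these strips and the pair strips \emph{auxiliary}, and we add one line owned by $*$ to each of them. They then have at most $3\le\kappa$ lines.

A used block formed by two auxiliary strips contains exactly one site so far. We make the crossing of its two $*$-lines a second site, with the complementary intended value. In a strip with just one other line, the quota of the $*$-line is the number of sites of that line minus its quota. In a pair strip the $*$-line has two sites, with intended values $1-z_i$ and $z_i$, and it has quota $1$. This proves (iv).

Properties (i) and (v) are immediate. For (ii), note that there are four kinds of used blocks: the blocks $B_e$; those formed by $I_e$ or $J_e$ and one of its pair strips; those formed by a pair strip and a port; and those formed by two strips of the same wire. In the first three kinds all variables involved belong to one equation, and in the fourth there is only one variable. In each kind, every crossing of lines with the same owner was made a site.
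\end{proof}

Next we use the line sums to fix the pixels that are not sites. Suppose that every line $L$ has a quota and an integer \emph{level} $\lambda(L)\in[-\Lambda,\Lambda]$, and that
\begin{equation}\label{eq:levels}
\sum_{\text{rows }L}\lambda(L)\operatorname{quota}(L)=\sum_{\text{columns }L}\lambda(L)\operatorname{quota}(L).
\end{equation}
For a pixel $P$ let $g(P)$ be the level of its row minus the level of its column. Let $W$ be a set of pixels. A pixel outside $W$ is called \emph{positive}, \emph{negative} or \emph{neutral} according to the sign of $g(P)$. Define $\sigma(L)$ as the quota of $L$ plus the number of its positive pixels. A pixel of an image is \emph{wrong} if it is positive and white, or negative and black.

\begin{lemma}\label{lem:levels}
If the line errors of an image $x$ add up to $\beta_1$ and $x(W)=\beta_2$, then $x$ has at most $\Lambda\beta_1+2\Lambda\beta_2$ wrong pixels.
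\end{lemma}

\begin{proof}
Let $G$ be the sum of $g$ over the positive pixels. By \eqref{eq:levels},
\[
\sum_Pg(P)x_P=\sum_{\text{rows }L}\lambda(L)x(L)-\sum_{\text{columns }L}\lambda(L)x(L)\ge G-\Lambda\beta_1.
\]
If there are $\omega$ wrong pixels, the left-hand side is at most $G-\omega+2\Lambda\beta_2$.
\end{proof}

In both applications, all lines of a variable have the same level and all $*$-lines have level $0$. Strips are filled up to $k$ lines by \emph{padding lines} of quota $0$. Padding rows get a level below, and padding columns a level above, all other levels. By Lem.~\ref{lem:board}(iii), the row quotas and the column quotas of each variable have the same sum, so \eqref{eq:levels} holds. Given an image, we call a variable \emph{intact} if the values on its sites meet the quotas of all its lines.

\begin{proof}[Proof of Thm.~\ref{thm:hard}]
Take a system as in Lem.~\ref{lem:gap} and its board. All implied constants depend only on $k$. Add strips of padding lines so that $m=n$. By Lem.~\ref{lem:board}(v), $n=O(N)$.

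By greedy coloring, give the variables positive levels of size $O(1)$ such that variables in a common equation have different levels. Let $W$ be the union of the unused blocks. By Lem.~\ref{lem:board}(ii), the neutral pixels are exactly the sites. Define $\sigma$ as above, and let $v(B)$ be $s(B)$ plus the number of positive pixels in $B$. In particular, $v(B)=0$ for unused blocks.

If the system is solvable, the values from Lem.~\ref{lem:board}(iv), together with black positive pixels and white pixels elsewhere, form an exact solution.

Now suppose that every assignment makes all literals true in at least $\gamma N$ equations. Let $x$ be an image and $\beta:=\beta(x)$. By Lem.~\ref{lem:levels} it has $O(\beta)$ wrong pixels. A line meets its quota unless it has a nonzero error, a wrong pixel, or a black pixel in $W$. So all but $O(\beta)$ variables are intact.

Give the intact variables the values determined by Lem.~\ref{lem:board}(iii), and the others arbitrary values. There are at least $\gamma N-O(\beta)$ equations $e$ such that all literals of $e$ are true, all its variables are intact, and $B_e$ has no wrong pixel. For these, all $k$ sites of $B_e$ are black while $s(B_e)=1$. Hence $x(B_e)=v(B_e)+k-1$. Since $n=O(N)$, statement (ii) follows for sufficiently small $\gamma_k$.
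\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
If there is no fractional solution, there is no exact one. Otherwise Thm.~\ref{thm:one} handles $\alpha\ge1$, and Thm.~\ref{thm:round} handles $\delta\ge k-1$.

Let $\alpha=0$ and $\delta\le k-2$. An admissible image $x$ has $\beta(x)=0$, so there is none in case (ii) of Thm.~\ref{thm:hard}. In case (i) an algorithm for $\SR(k,\alpha,\delta)$ must output one. It therefore distinguishes the two cases.
\end{proof}

For Thm.~\ref{thm:soft} we can no longer rely on the unused blocks being white. Instead we interleave many copies of a board so that each block $B_e$ is occupied by a single copy, while each relevant unused block is shared by many. Some copy then receives only a tiny part of the tolerance of these blocks. The interleaving uses set pairs of the kind studied by Bollob\'as~\cite{bollobas}.

\begin{proof}[Proof of Thm.~\ref{thm:soft}]
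Take a system $\Sigma$ as in Lem.~\ref{lem:gap} for order $3$, so that $b$ and $\gamma$ are absolute constants. Call $\Sigma$ \emph{bad} if it is of the second kind described there. Let $t\ge2$ be a power of two, let $(H_{hj})$ be a $t\times t$ Hadamard matrix, and put $\delta:=\sqrt{\gamma t/b}$. All implied constants are absolute.

\emph{Amplification.} Take $t$ disjoint copies of the variables of $\Sigma$, and let $Z_{e,j}$ be the left-hand side of equation $e$ in copy $j$. Let $\Sigma'$ consist of the equations
\[
\sum_{j=1}^tH_{hj}(Z_{e,j}-1)=0\qquad(e\in\Sigma,\ h\in[t]).
\]
Since $-(Z_{e,j}-1)$ is the sum of the three negated literals minus $2$, this is a system of order $3t$ with right-hand sides in $[t,2t]$. It has $tN$ variables, each in at most $bt$ equations, and it has at most $btN$ equations. It is solvable if $\Sigma$ is.

Call the value of the displayed sum the \emph{residual} of the equation. If $\Sigma$ is bad, then under any assignment the squared residuals add up to
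\[
t\sum_{e,j}(Z_{e,j}-1)^2\ge4\gamma t^2N.
\]
Residuals of absolute value at most $\delta$ contribute at most $\gamma t^2N$, and no residual exceeds $2t$ in absolute value. Hence at least $\gamma N/2$ equations have a residual of absolute value greater than $\delta$.

\emph{Interleaving.} Take the board of $\Sigma'$. A \emph{stray} is a pixel that is not a site although its row and column are owned by the same variable. By Lem.~\ref{lem:board}(ii), strays lie in unused blocks. Each variable owns $O(t^2)$ lines, so the number $M$ of strays is $O(t^5N)$. Fix $\rho=O(\log t)$, independent of $\Sigma$, such that
\begin{equation}\label{eq:rho}
M\delta\,2^{-\rho}<\gamma N/(2bt).
\end{equation}

By the Gilbert--Varshamov bound there are $3bt^2+2$ binary words of length $\ell=O(\log t)$ with pairwise Hamming distance at least $\rho$. Reserve one word for all horizontal auxiliary strips and another for all vertical ones. Assign the remaining words greedily to the equations of $\Sigma'$ so that equations with a common variable get different words. Give the word of $e$ to both $I_e$ and $J_e$. Then the two strips of any block containing a stray have different words.

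Take $2^{2\ell}$ copies of the board, indexed by the binary arrays $\xi=(\xi_{i,0},\xi_{i,1})_{i\in[\ell]}$. For a horizontal strip with word $a$, merge those of its copies that agree in $(\xi_{i,a_i})_{i\in[\ell]}$ into one strip. For a vertical strip with word $a'$, merge those that agree in $(\xi_{i,1-a'_i})_{i\in[\ell]}$. A merged strip has at most $3t\,2^\ell$ lines, and we pad it to $k\ge3t\,2^\ell$ lines.

A new block lies over a block $B$ of the board, and it \emph{hosts} the copies that are present in both of its strips. If the strips of $B$ have words at Hamming distance $r$, then the number of hosted copies is $0$ or $2^r$. So a new block over $B_e$ hosts exactly one copy. If $B$ contains a stray, then its copies lie in at most $2^{2\ell-\rho}$ new blocks.

Give different positive levels to all variables in all copies, let $W:=\emptyset$, and define $\sigma$ as before. The gray value of a new block over $B$ is its number of positive pixels plus $s(B)$ times the number of copies it hosts. If $\Sigma$ is solvable, Lem.~\ref{lem:board}(iv), applied in every copy, gives an exact solution.

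\emph{Soundness.} Let $\Sigma$ be bad, and suppose that an image has the prescribed line sums and error at most $\delta$ in every block. By Lem.~\ref{lem:levels} it has no wrong pixel. So a new block over an unused block contains at most $\delta$ black strays, and there are at most $M\delta\,2^{2\ell-\rho}$ black strays in total. By \eqref{eq:rho}, some copy has fewer than $\gamma N/(2bt)$ of them.

In this copy, every variable without a black stray is intact. Hence fewer than $\gamma N/2$ equations contain a variable that is not intact. Assign values as in the proof of Thm.~\ref{thm:hard}. Then some equation $e$ has only intact variables and a residual of absolute value greater than $\delta$. In the new block over $B_e$ that hosts our copy, the only neutral pixels are the $3t$ sites of that copy. So the error of this block is the absolute value of the residual, a contradiction.

Finally, $3t\,2^\ell\le t^C$ for an absolute constant $C$. Given a large $k$, let $t$ be the largest power of two with $t^C\le k$. Then $\delta\ge k^{1/(3C)}$, and for fixed $k$ the reduction runs in polynomial time.
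\end{proof}

\section{Final Remarks}\label{sec:final}
The proof of Thm.~\ref{thm:one} does not use that all strips have the same width. It applies to arbitrary partitions of the rows and of the columns. In graph-theoretic terms, prescribe the degrees of a bipartite graph and the number of edges between any two classes of given partitions of its two sides. This is the bipartite partition adjacency matrix problem of \cite{ehim,cstw}. Whenever its linear relaxation is feasible, we obtain in polynomial time a simple bipartite graph with exactly the prescribed numbers of edges between the classes and with all degrees correct up to $\pm1$.

For noisy gray values, the tolerance $k-1$ of Thm.~\ref{thm:round} is optimal for every $k\ge2$. This follows from Thm.~\ref{thm:hard} for $k\geq 3$ and from \cite[Thm.~3]{ag} for $k=2$. Algorithm~1, on the other hand, uses that exact gray values determine the sum over each strip. We do not know whether Thm.~\ref{thm:one} extends to intervals of gray values.

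When saturated blocks may be altered, Thms.~\ref{thm:round} and~\ref{thm:soft} place the best efficiently attainable gray value error between $k^c$ and $k-1$. The correct exponent remains open.

\end{document}
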